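\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\av}{av}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\Fc{\mathcal F}\def\Nc{\mathcal N}\def\Oc{\mathcal O}
\def\Rc{\mathcal R}\def\Vc{\mathcal V}\def\Ac{\mathcal A}
\def\pa{\partial}\def\ve{\varepsilon}\def\tb{\mathbf t}

\title[Semi-brackets and state-dependent delays]{Semi-brackets and state-dependent delays: smooth densities without strong solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study stochastic differential equations with smooth bounded coefficients and one delay whose length depends on the solution. For constant delays, Chhaibi and Ekren showed that semi-brackets bring in noise from the past and smooth the law. We prove that, when the delay is state-dependent, the same semi-brackets create randomness which is not contained in the driving Brownian motion. In particular, a generic uniformly elliptic equation with delay $\tau(X_t)$ in dimension $d\geq2$ has a unique law but no strong solution, whereas in dimension one it has a unique strong solution. For threshold delays, strong solutions fail to exist already in dimension one.

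A H\"ormander theorem nevertheless holds for threshold delays. It follows from Malliavin calculus with respect to a different Brownian motion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The known H\"ormander theorems for path-dependent stochastic differential equations (SDEs) treat coefficients which are differentiable functionals of the path. This leaves out a central class of delay equations, those in which the solution decides the length of the delay. Fix integers $d,m\geq1$, a point $x_0\in\R^d$ and an $m$-dimensional Brownian motion $W$. We consider the It\^o equation
\begin{equation}\label{sde}
dX_t=V_0(X_t,X_{\theta_t})\,dt+\sum_{k=1}^mV_k(X_t,X_{\theta_t})\,dW^k_t,\qquad X_t=x_0\ \text{ for }t\leq0 .
\end{equation}
The delayed time $\theta_t$ is given by one of the two standard rules, an \emph{explicit} delay or a \emph{threshold} delay:
$$\text{(E)}\quad\theta_t=t-\tau(X_t),\qquad\qquad\text{(T)}\quad\int_{\theta_t}^ta(X_s)\,ds=1 .$$

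Moving the path by $\ve$ moves $\theta_t$ by about $\ve$, and hence moves $X_{\theta_t}$ by about $\sqrt\ve$. So the coefficients are not Lipschitz along solutions, however smooth $V_k$, $\tau$ and $a$ may be. Before asking whether $X$ is a smooth functional of $W$, one has to ask whether it is a functional of $W$ at all. We show that in general it is not, and that its marginals can have smooth densities all the same.

\medskip
{\bf Literature review:} Smooth densities for path-dependent SDEs go back to Kusuoka and Stroock \cite{KS} in the elliptic case. Degenerate cases were treated by Bell and Mohammed \cite{BM} and by Takeuchi \cite{Ta}. Chhaibi and Ekren \cite{CE} gave a H\"ormander condition for constant delays and introduced the semi-brackets which are the starting point of this paper. Ohashi, Russo and Shamarova \cite{ORS} obtained a bracket condition for a wide class of Fr\'echet differentiable coefficients. None of these results applies to \eqref{sde}.

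Deterministic equations with state-dependent delay are well posed for Lipschitz initial paths; see the survey \cite{HKWW}. Stochastic ones were considered in \cite{KW}. Kulik and Scheutzow \cite{KuS} proved weak uniqueness for elliptic delay equations whose diffusion coefficient is H\"older of exponent greater than $1/2$. We know of no earlier result deciding whether equations of the form \eqref{sde} have strong solutions.

The classical non-degenerate equations without strong solutions, due to Tsirelson \cite{Ts1} and Barlow \cite{Ba}, have coefficients built to be irregular. Here the irregularity is supplied by the past of the solution. The mechanism is related to the splitting of trajectories in rough Brownian velocity fields, studied by Le Jan and Raimond \cite{LR}.

\medskip
{\bf Contributions of the paper:}
\begin{itemize}
\item We give a condition on the semi-brackets, checked at a single point, under which \eqref{sde} has no strong solution. It requires no ellipticity.
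\item For elliptic equations with explicit delay, we obtain a dichotomy. Pathwise uniqueness always holds if $d=1$, and generically fails if $d\geq2$.
\item For threshold delays, we prove a H\"ormander theorem with iterated brackets and semi-brackets. It applies to equations whose solution is not a functional of $W$.
\end{itemize}

\subsection{Setting and main statements}

\begin{assumption}[The analytic assumptions]
The maps $V_k:\R^d\times\R^d\to\R^d$ and $\tau,a:\R^d\to\R$ are smooth, and bounded together with all their derivatives. Moreover $\inf\tau>0$ and $\inf a>0$.
\end{assumption}

This assumption is in force throughout. It gives $h\leq t-\theta_t\leq\bar h$, where $(h,\bar h)$ is $(\inf\tau,\sup\tau)$ under (E) and $(1/\sup a,1/\inf a)$ under (T).

A \emph{solution} consists of a filtration $(\Fc_t)$, an $(\Fc_t)$-Brownian motion $W$ and a continuous adapted process $X$ satisfying \eqref{sde}. All $\sigma$-fields are completed. A solution is \emph{strong on $[0,T]$} if $(X_t)_{t\leq T}$ is $\sigma(W)$-measurable. The equation is \emph{elliptic} if $\sum_{k\geq1}V_k\otimes V_k\geq c\,\mathrm{Id}$ for some $c>0$.

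We write $\pa_0,\pa_1,\dots$ for the derivatives in the first, second, \dots\ vector argument. For a function $g$ on $\R^d$ we put $V_kg(x,y)=dg(x)\cdot V_k(x,y)$. Unless stated otherwise, $k$ and $l$ range over $1,\dots,m$.

\begin{definition}\label{def:O}
The semi-brackets of \cite{CE} are the vectors
$$S_{kl}(x,y,z)=\pa_1V_k(x,y)\cdot V_l(y,z).$$
The \emph{splitting set} $\Oc$ is the open set of triples $(x,y,z)$ at which the following holds.

Under {\rm(E)}:
\begin{enumerate}
\item[(i)] $V_k\tau(x,y)\neq0$ for some $k$;
\item[(ii)] the covectors $d\tau(x)$ and $\pa_0(V_k\tau)(x,y)$, $1\leq k\leq m$, span the dual of $\R^d$;
\item[(iii)] the $S_{kl}$ span a space of dimension at least $2$, which is not contained in $\ker d\tau(x)$.
\end{enumerate}

Under {\rm(T)}: $V_ka(x,y)\neq0$ for some $k$, and $da(x)\cdot S_{kl}\neq0$ for some $k,l$.
\end{definition}

Our main result says that, on $\Oc$, the equation produces randomness of its own.

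\begin{thm}\label{thm:main}
Let $X$ be a solution of \eqref{sde}, and let $t_0>0$ be such that
$$\P\Big(\theta_{t_0}>0,\ \big(X_{t_0},X_{\theta_{t_0}},X_{\theta_{\theta_{t_0}}}\big)\in\Oc\Big)>0 .$$
Then for every $t_1>t_0$, the path $(X_t)_{t_0\leq t\leq t_1}$ is not measurable with respect to $\Fc_{t_0}\vee\sigma(W)$. In particular, $X$ is not strong on $[0,t_1]$.
\end{thm}

\begin{corollary}\label{cor:ell}
Suppose that the equation is elliptic. Then it has a solution, which is unique in law.
\begin{enumerate}
\item[(a)] Under {\rm(E)} with $d=1$, pathwise uniqueness holds and the solution is strong.
\item[(b)] Under {\rm(E)} with $d\geq2$, if $\Oc\neq\emptyset$ then no solution is strong on $[0,T]$ for any $T>\bar h$. This is the case for a set of elliptic data $(V,\tau)$ which is open and dense in $C_b^\infty$.
\item[(c)] Under {\rm(T)}, in any dimension, the same conclusion holds as soon as one of the functions $V_ka(x,y)$ depends on $y$.
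\end{enumerate}
In cases {\rm(b)} and {\rm(c)} pathwise uniqueness fails, and the times $t$ at which $X_t$ is not $\sigma(W)$-measurable form a dense open subset of $(\bar h,\infty)$.
\end{corollary}

In these cases, no approximation scheme computed from $W$ can converge in probability to a solution. Malliavin calculus with respect to $W$ is not available either. Densities can still be studied.

\begin{definition}
For a smooth $\R^d$-valued function $F$ of finitely many variables $y_0,y_1,\ldots\in\R^d$, define the Lie bracket and the semi-brackets
\begin{align*}
D_{k,0}F&=\pa_0F\cdot V_k(y_0,y_1)-\pa_0V_k(y_0,y_1)\cdot F,\\
D_{k,j}F&=\pa_jF\cdot V_k(y_j,y_{j+1}),\qquad j\geq1 .
\end{align*}
Set $\Vc_0=\{V_k(y_0,y_1):1\leq k\leq m\}$ and $\Vc_{n+1}=\Vc_n\cup\{D_{k,j}F:F\in\Vc_n,\ 1\leq k\leq m,\ j\geq0\}$. The elements of $\Vc_n$ depend only on $y_0,\dots,y_{n+1}$.
\end{definition}

\begin{thm}\label{thm:hor}
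Under {\rm(T)}, equation \eqref{sde} has a solution, which is unique in law. Let $U\subset\R^d$ be an open set on which $da\neq0$. Assume that, for some $n\geq0$ and every compact $K\subset U$,
$$\inf_{|\xi|=1}\ \inf_{y_0\in K}\ \inf_{y_1,\dots,y_{n+1}}\ \max_{F\in\Vc_n}|\xi\cdot F(y_0,\dots,y_{n+1})|>0 .$$
Then for $T>n\bar h$ the law of $X_T$ has a density on $U$, and this density is jointly smooth in $(T,x)$.
\end{thm}

\begin{proof}[Idea of proof]
If $X$ were a functional of $W$, a small change of $W$ would produce a nearby solution $X'$. We show instead that $X$ and $X'$ separate by a fixed amount, however small the change.

The two solutions read their common past at times which differ by a lag $u=\theta-\theta'$. The values they read differ by a Brownian increment of size $|u|^{1/2}$, which oscillates quickly as $\theta$ moves. Hence $X-X'$ receives a noise whose average covariance is $|u|\sum S_{kl}\otimes S_{kl}$. This noise in turn feeds the lag. In dimension one under (E), the loop is Feller's diffusion, which is absorbed at zero. On $\Oc$ it leaves zero, and we prove this with explicit Lyapunov functions.

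For Theorem \ref{thm:hor}, a change of clock makes the delay constant. The solution is then a smooth functional of the time-changed Brownian motion, and the original time becomes an additional coordinate.
\end{proof}

\begin{rmk}
We do not claim that the conditions defining $\Oc$ are necessary. Theorem \ref{thm:hor} uses no brackets with the drift, and we have no analogue of it for explicit delays.
\end{rmk}

\subsection{Examples}
Below, $v$ is a smooth function, bounded with all its derivatives, with $\inf v>0$.

\subsubsection{Isotropic noise}
Consider $dX_t=v(X_{t-\tau(X_t)})\,dW_t$ with $m=d$. If $d=1$, there is a unique strong solution. Let $d\geq2$, let $v$ be non-constant, and suppose that the Hessian of $\tau$ is invertible somewhere. Choose $x$ where this Hessian is invertible and $d\tau(x)\neq0$, and $y$ with $dv(y)\neq0$. The semi-brackets span $\R^d$, and $\pa_0(V_k\tau)$ is $v(y)$ times the $k$-th row of the Hessian. So $\Oc\neq\emptyset$, and there is no strong solution.

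\subsubsection{A scalar threshold equation}
Let $d=m=1$ and $dX_t=v(X_{\theta_t})\,dW_t$ under (T). By Corollary \ref{cor:ell}(c), there is a strong solution for all times if and only if $v$ or $a$ is constant. By Theorem \ref{thm:hor}, $X_T$ has a smooth density on $\{a'\neq0\}$ for every $T>0$.

\subsubsection{Both effects from one semi-bracket}
With a single Brownian motion and $x_0=0$, consider
$$X^1_t=W_t,\qquad dX^2_t=\sin(X^1_{\theta_t})\,dW_t,\qquad\int_{\theta_t}^t(2+\sin X^2_s)\,ds=1 .$$
The set $\Vc_2$ contains $(1,\sin y_1^1)$, $(0,\cos y_1^1)$ and $(0,-\sin y_1^1)$, which span $\R^2$ uniformly. Hence, for $T>2$, $X_T$ has a smooth density on $\{\cos x^2\neq0\}$.

The splitting set is $\{\cos x^2\,\sin y^1\cos y^1\neq0\}$. The map $t\mapsto\theta_t$ is a $C^1$ diffeomorphism onto its image, so $\sin W_{\theta_t}\cos W_{\theta_t}\neq0$ for almost every $t>1$. The occupation times formula then gives $\cos X^2_t\neq0$ for almost every $t>1$. By Theorem \ref{thm:main}, $X^2$ is not a functional of $W$.

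\subsection{Structure of the paper}
Section \ref{sec:pre} treats weak solutions, the stability of strong solutions and the roughness of the past. Section \ref{sec:av} computes the average effect of a small lag. Theorem \ref{thm:main} and Corollary \ref{cor:ell} are proved in Section \ref{sec:split}, and Theorem \ref{thm:hor} in Section \ref{sec:mal}.

\section{Preliminaries}\label{sec:pre}

\subsection{Weak solutions}

\begin{proposition}\label{prop:weak}
Equation \eqref{sde} has a solution. It is unique in law under {\rm(T)}, and also under {\rm(E)} if the equation is elliptic.
\end{proposition}
\begin{proof}
The coefficients are bounded, continuous, non-anticipative functionals of the path. Existence therefore follows from \cite[Theorem IV.2.2]{IW}.

Under (E), condition on the path up to a time $t_0$. On $[t_0,t_0+h]$ the process then solves a martingale problem with bounded, continuous, uniformly elliptic coefficients. This problem is well posed \cite[Theorem 7.2.1]{SV}, and we conclude by induction.

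Under (T), we use the change of clock known from deterministic threshold equations \cite{Sm}. Let $A_t=\int_0^ta(X_r)\,dr$, let $s\mapsto\tb_s$ be its inverse, and put
$$Y_s=X_{\tb_s},\qquad B_s=\int_0^{\tb_s}\sqrt{a(X_r)}\,dW_r .$$
By L\'evy's theorem, $B$ is a Brownian motion. Since $A_{\theta_t}=A_t-1$, we get
\begin{equation}\label{eq:Y}
dY_s=U_0(Y_s,Y_{s-1})\,ds+\sum_kU_k(Y_s,Y_{s-1})\,dB^k_s,\qquad\tb_s=\int_0^s\frac{dr}{a(Y_r)},
\end{equation}
where $U_0(x,y)=V_0(x,y)/a(x)$ and $U_k(x,y)=V_k(x,y)/\sqrt{a(x)}$. This equation has a constant delay and Lipschitz coefficients. Hence $Y$, $\tb$ and $X$ are fixed functionals of $B$.
\end{proof}

\subsection{Strong solutions are stable}
Testing measurability by perturbing the noise is a classical idea; see \cite{Ba,Ts2}. We enlarge the filtration with an independent Brownian motion $\widetilde W$.

\begin{lemma}\label{lem:stable}
Suppose that $(X_t)_{t_0\leq t\leq t_1}$ is $\Fc_{t_0}\vee\sigma(W)$-measurable. To every Brownian motion $W'$ of the enlarged filtration with $W'=W$ on $[0,t_0]$, one can associate, in a non-anticipative way, a solution $X'$ on $[0,t_1]$ driven by $W'$ and equal to $X$ up to $t_0$. If $W'\to W$ uniformly on $[0,t_1]$ in probability, then $X'\to X$ in the same sense.
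\end{lemma}
\begin{proof}
The increments of $W$ after $t$ are independent of $\Fc_t$. So $X_t$ is measurable for $\Fc_{t_0}\vee\sigma(W_s,s\leq t)$. We can thus write $X=\Phi(\omega,W_\cdot-W_{t_0})$ on $[t_0,t_1]$, where $\Phi$ is $\Fc_{t_0}$-measurable in $\omega$ and non-anticipative in its second argument. Put $X'=\Phi(\omega,W'_\cdot-W'_{t_0})$. Conditionally on $\Fc_{t_0}$, the pairs $(X',W')$ and $(X,W)$ have the same law, so $X'$ is a solution.

Approximate $\Phi$ in probability by finite sums $\sum_i\mathbf 1_{\Omega_i}(\omega)\Phi_i$, with $\Omega_i\in\Fc_{t_0}$ and $\Phi_i$ continuous. The law of the error does not depend on $W'$. The last assertion follows.
\end{proof}

\subsection{Roughness of the past}
Put $\Sigma_y=\sum_l(V_l\otimes V_l)(X_y,X_{\theta_y})$ for $y\geq0$. This process is continuous and bounded. Almost surely, $X$ is H\"older of exponent $0.49$ on bounded intervals. None of the numerical exponents used below is optimal.

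\begin{lemma}\label{lem:rough}
Let $J\subset(0,\infty)$ be a compact interval. Almost surely, as $\delta=|u|\to0$, uniformly over intervals $I\subset J$ of length at most $\delta^{0.9}$,
$$\int_I\big((X_y-X_{y-u})^{\otimes2}-\delta\Sigma_y\big)\,dy=o(\delta^{1.9}),\qquad\int_I(X_y-X_{y-u})\,dy=o(\delta^{1.4}).$$
\end{lemma}
\begin{proof}
By shifting $y$ and slightly enlarging $J$, we may assume $u=\delta>0$. For $I=[b,b']$, the second integral equals $\int_{-\delta}^0(X_{b'+r}-X_{b+r})\,dr=O(\delta^{1+0.9\times0.49})$.

For the first, let $R_y=(X_y-X_{y-\delta})^{\otimes2}-\int_{y-\delta}^y\Sigma_r\,dr$. Then
$$\|R_y\|_{L^p}\leq C_p\delta,\qquad|\E[R_y|\Fc_{y-\delta}]|\leq C\delta^{3/2}.$$
Cut $I$ into cells of length $\delta$. Up to the conditional means just estimated, the integrals of $R$ over the even cells are martingale differences, and so are those over the odd cells. Burkholder's inequality gives, for $|I|\leq2\delta^{0.9}$,
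$$\Big\|\int_IR_y\,dy\Big\|_{L^p}\leq C_p\big(\delta^2\delta^{-0.05}+\delta^{2.4}\big).$$
Take $\delta=1/n$, endpoints in $n^{-2}\mathbb Z$, and $p$ large. By the Borel--Cantelli lemma, all these integrals are eventually at most $\delta^{1.92}$.

Changing $\delta$ by $O(\delta^2)$ changes $R_y$ by $O(\delta^{1.47})$. Moving the endpoints by $O(\delta^2)$ changes the integral by $O(\delta^2)$. Finally, $\int_{y-\delta}^y\Sigma_r\,dr=\delta\Sigma_y+o(\delta)$ uniformly on $J$.
\end{proof}

\section{Two solutions with a common past}\label{sec:av}

We now begin the proof of Theorem \ref{thm:main}. Assume, for a contradiction, that the hypothesis of Lemma \ref{lem:stable} holds. For a solution $X'$ given by that lemma, with delayed time $\theta'$, we write
$$u_t=\theta_t-\theta'_t,\qquad\Delta_t=X_{\theta_t}-X_{\theta'_t}.$$
For $t\leq t_0+h$ both delayed times are at most $t_0$. So $\Delta_t$ is the difference between the delayed arguments of the two equations.

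\subsection{Localization}
Choose $(x_*,y_*,z_*)\in\Oc$ in the support of the law of the triple in Theorem \ref{thm:main}, restricted to $\{\theta_{t_0}>0\}$. Put $\Sigma_*=\sum_l(V_l\otimes V_l)(y_*,z_*)$. From now on $S_{kl}$ is evaluated at this point. The constants $c,C>0$, and those implicit in $O(\cdot)$, depend only on the coefficients and on this point.

Let $\eta>0$ be small; it will be fixed in terms of these constants. By continuity and Lemma \ref{lem:rough}, there are an event $\Omega_0\in\Fc_{t_0}$ of positive probability, a compact interval $J\subset(0,t_0)$ and constants $K,\delta_0>0$ such that on $\Omega_0$:
\begin{itemize}
\item $|X_{t_0}-x_*|<\eta/2$, and $\theta_{t_0}$ lies in the middle third $J_0$ of $J$;
\item $|X_y-y_*|+|\Sigma_y-\Sigma_*|\leq\eta$ for $y\in J$;
\item $X$ is $0.49$-H\"older on $[0,t_0]$ with constant $K$;
\item for $\delta\leq\delta_0$, the two integrals of Lemma \ref{lem:rough} are at most $\eta\delta^{1.9}$ and $\eta\delta^{1.4}$.
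\end{itemize}
We take $W'=W$ outside $\Omega_0$, and work under $\P(\,\cdot\,|\Omega_0)$. For $i=1,2$, let
$$\Nc_i=\big\{(t,x,\theta):\ t<t_0+is_0,\ |x-x_*|<i\eta,\ \mathrm{dist}(\theta,J_0)<i|J|/9\big\}.$$
We call $(t,X_t,\theta_t)$ the \emph{state}. We choose $s_0>0$ such that $2s_0\leq\min(h,t_1-t_0)$ and
\begin{equation}\label{eq:stay}
\P(\text{the state leaves }\Nc_1\text{ before }t_0+s_0)\leq1/8 .
\end{equation}
The separation between $X$ and $X'$ will be kept below a level $N_0$, chosen after all these parameters. The notation $o(1)$ refers to $N_0\to0$, and the constants $C'$ may depend on $\eta,J,K,s_0$.

\subsection{Averaging}
For stopping times $\sigma\leq\sigma'$, write $\E_\sigma$ and $\P_\sigma$ for conditioning at time $\sigma$, and put
$$\ell=\E_\sigma[\sigma'-\sigma],\qquad\av(\xi)=\frac1\ell\,\E_\sigma\int_\sigma^{\sigma'}\xi_t\,dt .$$

\begin{lemma}\label{lem:av}
Suppose that the state at time $\sigma$ is in $\Nc_1$, and that $\delta=|u_\sigma|>0$ is small enough. Put $L=\delta^{0.9}$. Suppose that on $[\sigma,\sigma')$ the state stays in $\Nc_2$, and that
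$$|\theta_t-\theta_\sigma|\leq L,\qquad|u_t-u_\sigma|\leq\delta^{1.1}.$$
Then $\ell\leq CL^2$ under {\rm(E)}, and $\sigma'-\sigma\leq CL$ under {\rm(T)}. The state is on the boundary of $\Nc_2$ at time $\sigma'$ with conditional probability at most $C'\ell$. If moreover $\P_\sigma(|\theta_{\sigma'}-\theta_\sigma|=L)\geq1/2$, then
$$\av(\Delta\otimes\Delta)=\delta\Sigma_*+O(\eta\delta),\qquad\av(\Delta)=O(\eta\delta^{1/2}).$$
\end{lemma}
\begin{proof}
Let $\nu$ be the quadratic variation of $\theta$ under (E), and let $\nu=\theta$ under (T). On $[\sigma,\sigma']$ we have $d\nu=\nu_*(1+O(\eta))\,dt$, where
$$\nu_*=\sum_k(V_k\tau)^2(x_*,y_*)>0\ \text{ under (E)},\qquad\nu_*=a(x_*)/a(y_*)\ \text{ under (T)}.$$
Under (E), $\theta$ has bounded drift, so It\^o's formula gives $c\ell\leq\E_\sigma(\theta_{\sigma'}-\theta_\sigma)^2\leq C\ell$. This proves the upper bounds on the duration. Under the last hypothesis, it also gives $\ell\geq cL^2$ under (E), while $\ell\geq cL$ under (T). To reach the boundary of $\Nc_2$, either $t$ or $X$ must move by a fixed amount, which has probability at most $C'\ell$.

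Let $D(y)=X_y-X_{y-u_\sigma}$ and $H=(D\otimes D-\delta\Sigma_*,\ \delta^{1/2}D)$. By the choice of $\Omega_0$,
$$\Big|\int_{\theta_\sigma}^yH\Big|\leq C\eta\delta L\qquad\text{for }|y-\the\theta_\sigma|\leq L .$$
We claim that
\begin{equation}\label{eq:H}
\Big|\E_\sigma\int_\sigma^{\sigma'}H(\theta_t)\,d\nu_t\Big|\leq C\eta\delta\ell .
\end{equation}
Under (T) this is a change of variables. Under (E), let $\chi''=H$ with $\chi(\theta_\sigma)=\chi'(\theta_\sigma)=0$. The function $\chi$ is known at time $\sigma$, and $|\chi'|\leq C\eta\delta L$, $|\chi|\leq C\eta\delta L^2$. It\^o's formula for $\chi(\theta_t)$ gives \eqref{eq:H}.

Taking the trace in \eqref{eq:H} yields $\av(|D(\theta)|^2)\leq C\delta$, hence $\av(|H(\theta)|)\leq C\delta$. We may therefore replace $d\nu$ by $\nu_*\,dt$ in \eqref{eq:H}. Finally, $|\Delta_t-D(\theta_t)|\leq K\delta^{1.1\times0.49}\leq\eta\delta^{1/2}$ for small $\delta$.
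\end{proof}

\section{Splitting of solutions}\label{sec:split}

\subsection{Proof of Theorem \ref{thm:main} for explicit delays}

\subsubsection*{The difference equation}
Since $d\tau(x_*)\neq0$, there are coordinates $\Psi$ near $x_*$ whose first component is $\tau$. We express the present variable and the vectors $V_k$, $S_{kl}$ in these coordinates. Set
$$Z=\Psi(X)-\Psi(X'),\qquad N=|Z|,\qquad\rho=|u|+N^2 .$$
Then $u=-Z^1$ and $V_k^1=V_k\tau$. While $dW'=dW$, the state is in $\Nc_2$ and $N\leq2N_0$, we have
$$dZ=\sum_k\Gamma_k\,dW^k+\beta\,dt,\qquad\Gamma_k=M_kZ+M_k'\Delta+O\big(\eta|Z|+\eta|\Delta|\big).$$
Here $M_k$ and $M'_k$ are $\pa_0V_k$ and $\pa_1V_k$ at $(x_*,y_*)$. Moreover $|\beta|\leq C(N+|\Delta|)$ and $|\Delta|\leq K|u|^{0.49}$.

\subsubsection*{The coupling}
Let $0<\ve<N_0/3$. We construct $W'$ along stopping times $t_0=\sigma_0\leq\sigma_1\leq\cdots$. This is possible because $X'$ depends on $W'$ non-anticipatively. The construction ends at the first $\sigma_n$, called $\zeta$, at which $N\geq N_0$ or the state is outside $\Nc_1$. After $\zeta$ we take $dW'=dW$.

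Otherwise let $\sigma=\sigma_n$. The next step $[\sigma,\sigma']$ is of one of three kinds, and is always interrupted if the state leaves $\Nc_2$.
\begin{itemize}
\item \emph{Kick}, if $N_\sigma\leq\ve$. Take $dW'=d\widetilde W$ until $N_t=3\ve$.
\item \emph{Block}, if $N_\sigma>\ve$ and $\delta=|u_\sigma|\geq N_\sigma^3$. Take $dW'=dW$ until $|\theta_t-\theta_\sigma|=\delta^{0.9}$ or $|Z_t-Z_\sigma|=\delta^{1.1}$.
\item \emph{Crossing}, if $N_\sigma>\ve$ and $|u_\sigma|<N_\sigma^3$. Take $dW'=dW$ until $|u_t|=2N_t^3$, or $N_t\in\{\ve,N_0\}$, or the state leaves $\Nc_1$.
\end{itemize}
By L\'evy's theorem, $W'$ is a Brownian motion. For fixed $\ve$, uniform continuity of $\theta$ and $Z$ shows that there are almost surely finitely many steps.

In a block, $|\Gamma_k|+|\beta|\leq C'\delta^{1/3}$. Hence
$$\E_\sigma|Z_{\sigma'}-Z_\sigma|^2\leq C'\delta^{2/3}\ell\leq C'\delta^{2/3+1.8}=o(\delta^{2.2}).$$
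So the block ends through the displacement of $\theta$ with conditional probability $1-o(1)$, and Lemma \ref{lem:av} applies. Note that $M_k'\Sigma_*M_k'^{\top}=\sum_lS_{kl}\otimes S_{kl}$. For every orthogonal projection $P$ known at time $\sigma$, we obtain
\begin{equation}\label{eq:cov}
\av\Big(\sum_k|P\Gamma_k|^2\Big)=\sum_k|PM_kZ|^2+|u|\sum_{k,l}|PS_{kl}|^2+O(\eta\rho),
\end{equation}
where the right-hand side is evaluated at time $\sigma$. In a crossing, $|\Delta|=o(N)$ and $|u|=o(\rho)$. There \eqref{eq:cov} holds at each instant, without averaging.

Let $P_e$ be the projection onto the orthogonal complement of $e=Z/N$. We deduce, for $\eta$ small,
\begin{equation}\label{eq:three}
\begin{gathered}
\av\Big(\sum_k|\Gamma_k|^2\Big)\leq C\rho,\qquad\av\Big(\sum_k|P_e\Gamma_k|^2\Big)\geq c|u|-C\eta\rho,\\
\av\Big(\sum_k|\Gamma^1_k|^2\Big)\geq c\rho .
\end{gathered}
\end{equation}
The second bound holds uniformly in $e$ because the $S_{kl}$ span at least a plane. For the third, condition (iii) gives $\sum|S^1_{kl}|^2>0$, and condition (ii) gives $u^2+\sum_k|(M_kZ)^1|^2\geq cN^2$.

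\subsubsection*{The Lyapunov function}
For $\gamma\in(0,1/4)$, to be chosen, let $f(0)=0$ and
$$f(Z)=|Z|^{1-\gamma}+G(Z^1,|Z|^2),\qquad G(u,n)=u\,\operatorname{arsinh}(u/n)-\sqrt{u^2+n^2}.$$
The first term gains from the noise transverse to $Z$. The second handles the region where the lag is much smaller than $N$. With $R=\sqrt{u^2+n^2}$, we have
$$G_u=\operatorname{arsinh}\frac un,\quad G_n=-\frac Rn,\quad G_{uu}=\frac1R,\quad G_{un}=-\frac u{nR},\quad G_{nn}=\frac{u^2}{n^2R}.$$
For $n=N^2$ we have $\rho/2\leq R\leq\rho\leq2N$. Consequently $f=(1+o(1))N^{1-\gamma}$, $|\nabla f|\leq2N^{-\gamma}$, and
$$D^2f=(1-\gamma)N^{-1-\gamma}(P_e-\gamma\,e\otimes e)+R^{-1}e_1\otimes e_1+O(1/N).$$
During a block, $N$ and $\rho$ change by factors $1+o(1)$, and $e$ changes by $o(1)$. Thus, with $N,\rho,e$ frozen at time $\sigma$, for every vector $\Gamma$,
$$D^2f(Z_t)(\Gamma,\Gamma)\geq N^{-1-\gamma}\big(\tfrac12|P_e\Gamma|^2-2\gamma|\Gamma|^2\big)+\frac{|\Gamma^1|^2}{2\rho}-\frac CN|\Gamma|^2 .$$
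By \eqref{eq:three},
$$\av\Big(\sum_kD^2f(\Gamma_k,\Gamma_k)\Big)\geq N^{-1-\gamma}\big(c|u|-C(\eta+\gamma)\rho\big)+c-C\rho/N .$$
Fix $\eta$ and $\gamma$ so that $C(\eta+\gamma)\leq c/2$. The right-hand side is then at least
$$|u|\big(\tfrac c2N^{-1-\gamma}-C/N\big)+c-CN^{1-\gamma},$$
which exceeds $c/2$ when $N_0$ is small. Also $|\nabla f\cdot\beta|\leq C'N^{0.49-\gamma}=o(1)$. The same computation applies at each instant of a crossing. By It\^o's formula, every block and every crossing satisfies
\begin{equation}\label{eq:gain}
\E_\sigma\big[f(Z_{\sigma'})-f(Z_\sigma)\big]\geq c\,\ell .
\end{equation}

In a kick the two noises are independent. By condition (i), the drift of $N^2$ is at least $c$, so $\ell\leq C\ve^2$. The kick is therefore completed with conditional probability at least $1-C'\ve^2$. Since $f\geq0$, $N_\sigma\leq\ve$, and $N_{\sigma'}=3\ve$ on completion, a kick satisfies
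\begin{equation}\label{eq:kick}
\E_\sigma\big[f(Z_{\sigma'})-f(Z_\sigma)\big]\geq c\,\ve^{1-\gamma}+c\,\ell .
\end{equation}

\subsubsection*{Conclusion}
Let $\mathbf n$ be the number of kicks. Summing \eqref{eq:gain} and \eqref{eq:kick} over the steps, and using $N\leq2N_0$, we get
$$\E[\zeta-t_0]+\ve^{1-\gamma}\E[\mathbf n]\leq CN_0^{1-\gamma}.$$
Fix $N_0$ so small that $CN_0^{1-\gamma}\leq s_0/8$. By Markov's inequality and \eqref{eq:stay}, we have $N_\zeta\geq N_0$ and $\zeta\leq t_1$ with probability at least $3/4$, for every $\ve$.

The expected total duration of the kicks is at most $C\ve^2\E[\mathbf n]\leq C\ve^{1+\gamma}$. Hence $W'\to W$ uniformly in $L^2$ as $\ve\to0$. This contradicts Lemma \ref{lem:stable}.\qed

\subsection{Proof of Theorem \ref{thm:main} for threshold delays}

\subsubsection*{The difference equation}
Let $\kappa=\frac1{2a(y_*)}\sum_{k,l}(da(x_*)\cdot S_{kl})^2>0$, and set
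$$Z=X-X',\qquad p=\frac{a(X)-a(X')}\kappa,\qquad w_t=\int_{t_0}^tp_s\,ds,\qquad N=|w|^{1/3}+|p|^{1/2}.$$
Subtracting the two threshold conditions gives
\begin{equation}\label{eq:wu}
\kappa w_t=\int_{\theta'_t}^{\theta_t}a(X_y)\,dy=a(y_*)(1+O(\eta))\,u_t
\end{equation}
when the state is in $\Nc_2$ and $N$ is small. While $dW'=dW$, write
$$dZ=\sum_k\Gamma_k\,dW^k+\beta\,dt,\qquad dp=\sum_kg_k\,dW^k+b\,dt .$$
The coefficients $\Gamma_k,\beta,g_k,b$ are all $O(|Z|+|\Delta|)$, and
$$\kappa g_k=da(x_*)\cdot\pa_1V_k(x_*,y_*)\cdot\Delta+O(\eta|\Delta|+|Z|).$$
After averaging, $(w,p)$ will be governed by the operator
$$\Ac=p\,\pa_w+|w|\,\pa_p^2 .$$
Its diffusion is known to be able to leave the origin \cite{GLMNS}, by a reduction to Kolmogorov's diffusion. We need a version of this fact which survives perturbations.

\subsubsection*{The Lyapunov function}
Homogeneity refers to the dilations $(w,p)\mapsto(\lambda^3w,\lambda^2p)$. Thus $N$ has degree $1$, and $\Ac$ lowers degrees by $1$.

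\begin{lemma}\label{lem:f}
There is a positive function $f$ on $\R^2\setminus\{0\}$, homogeneous of degree $-7/2$, such that $f_w,f_p,f_{pp}$ are continuous and $\Ac f\leq-cf/N$. The function $\varphi=f^{-1/7}$ has degree $1/2$ and satisfies $\Ac\varphi\geq cN^{-1/2}$.
\end{lemma}
\begin{proof}
Kolmogorov's kernel
$$k_t(q,p)=t^{-2}\exp\big(-3q^2t^{-3}-3qp\,t^{-2}-p^2t^{-1}\big)$$
satisfies $\pa_tk=(p\,\pa_q+\pa_p^2)k$. The function $F=\int_0^\infty t^{1/8}k_t\,dt$ is smooth and positive away from the origin. Integrating by parts,
$$(p\,\pa_q+\pa_p^2)F=-\frac18\int_0^\infty t^{-7/8}k_t\,dt<0 .$$
Put $f_0(w,p)=F(w|w|/2,p)$. This function has degree $-7/2$, and $\Ac f_0=|w|\,(p\,\pa_q+\pa^2_p)F$. So $\Ac f_0\leq0$, with equality only when $w=0$.

The function $f_1=wp\,(w^4+p^6)^{-17/24}$ has the same degree, and $\Ac f_1>0$ when $w=0$. By compactness of $\{N=1\}$, the function $f=f_0-c_1f_1$ has the required properties for small $c_1>0$. Finally, convexity gives $\Ac\varphi\geq-\frac17f^{-8/7}\Ac f\geq cN^{-1/2}$.
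\end{proof}

For a small $r>0$ and a large constant $M$, define
$$\mu=r^2+|Z|^2,\qquad\mathcal G=\mu f(w,p)-M\varphi(w,p).$$
As long as $\mu f\leq1$, we have $|Z|\leq CN^{7/4}$ and $N\geq cr^{4/7}$. The first bound makes the components of $Z$ other than $p$ negligible.

\subsubsection*{The coupling}
A single kick suffices here. Take $dW'=d\widetilde W$ on $[t_0,\sigma_0]$, where $\sigma_0=t_0+r^2$, and $dW'=dW$ afterwards. As $r\to0$ we have $W'\to W$, and $Z_{\sigma_0}/r$ is tight. Conditionally on $\Fc_{t_0}$, $p_{\sigma_0}/r$ converges in law to a centered Gaussian variable. Its variance is at least $c$, because some $V_ka(x_*,y_*)$ is non-zero. Since $f\leq C|p|^{-7/4}$, the event
$$\Omega_r=\{\text{at time }\sigma_0\text{ the state is in }\Nc_1,\ N<N_0\text{ and }\mu f\leq r^{1/8}\}$$
has probability tending to one.

On $\Omega_r$ we define steps $[\sigma,\sigma']$ starting from $\sigma_0$. We stop at the first endpoint $\zeta$ at which $N\geq N_0$, or $\mu f\geq1$, or the state is outside $\Nc_1$.
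\begin{itemize}
\item \emph{Block}, if $|w_\sigma|\geq N_\sigma^4$. Put $\delta=|u_\sigma|$. Run until $\theta_t-\theta_\sigma=\delta^{0.9}$, or $|u_t-u_\sigma|=\delta^{1.1}$, or $|p_t-p_\sigma|+|Z_t-Z_\sigma|=N_\sigma^{2.1}$, or the state leaves $\Nc_2$.
\item \emph{Crossing}, if $|w_\sigma|<N_\sigma^4$. Run until $|w_t|=2N_t^4$ or one of the conditions defining $\zeta$ holds.
\end{itemize}
Since $N$ is bounded below, there are almost surely finitely many steps.

Consider a block, and write $N=N_\sigma$. By \eqref{eq:wu}, $cN^4\leq\delta\leq CN^3$. The block lasts at most $C\delta^{0.9}\leq CN^{2.7}$. We have $\dot w=p$ and $|\dot u|\leq C(|p|+|\Delta|)\leq C'\delta^{0.49}$. So $w$ and $u$ move by at most $C'\delta^{1.39}$, and the condition on $u$ is never triggered.

Throughout the block, $|\Gamma_k|+|\beta|+|g_k|+|b|\leq C'N^{1.47}$. The increments of $p$ and $Z$ thus have second moments at most $C'N^{2.94+2.7}=o(N^{4.2})$. Hence Lemma \ref{lem:av} applies. Together with \eqref{eq:wu} and $|Z|^2=o(N^3)$, it gives
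\begin{equation}\label{eq:covT}
\av\big(\tfrac12|g|^2\big)=|w_\sigma|+O(\eta N^3),\qquad\av\big(|\Gamma|^2+|g|^2\big)\leq CN^3,
\end{equation}
where $|g|^2=\sum_kg_k^2$ and $|\Gamma|^2=\sum_k|\Gamma_k|^2$. In a crossing, $|w|$, $|\Delta|^2$ and $|Z|^2$ are all $o(N^3)$, so \eqref{eq:covT} holds at each instant.

\subsubsection*{Conclusion}
By It\^o's formula, the drift of $\mathcal G$ is
\begin{align*}
\mathcal D={}&\mu\big(pf_w+\tfrac12|g|^2f_{pp}+bf_p\big)-M\big(p\varphi_w+\tfrac12|g|^2\varphi_{pp}+b\varphi_p\big)\\
&+f\big(|\Gamma|^2+2Z\cdot\beta\big)+2f_p\sum_kg_k\,Z\cdot\Gamma_k .
\end{align*}
By homogeneity, a derivative of $f$ or $\varphi$ in $w$ costs a factor $CN^{-3}$, and a derivative in $p$ costs $CN^{-2}$. We also have $|b|+|\beta|=o(N)$.

During a block, $w$ and $p$ move by $o(N^3)$ and $o(N^2)$, and $|\mu_t-\mu_\sigma|\leq N^{0.1}\mu_\sigma+2N^{4.1}$. So we may freeze $\mu$, $p$, $Z$, $f$, $\varphi$ and the derivatives of $f$ and $\varphi$ at time $\sigma$, at a cost $o(\mu f/N+MN^{-1/2})$ in $\av(\mathcal D)$. From \eqref{eq:covT} and Lemma \ref{lem:f}, for $\eta$ and then $N_0$ small,
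$$\av(\mathcal D)\leq-c\,\frac{\mu f}N-cMN^{-1/2}+C\big(N^3+N|Z|\big)f .$$
The same bound holds at each instant of a crossing. By Young's inequality, the term $CN|Z|f$ is at most $c\mu f/N$ plus a constant multiple of $N^3f$. Also $N^3f\leq CN^{-1/2}$. For a fixed large $M$, every step therefore satisfies $\E_\sigma[\mathcal G_{\sigma'}-\mathcal G_\sigma]\leq-\ell$.

Summing over the steps, and using $\varphi\leq CN_0^{1/2}$, we obtain
$$\P\big(\Omega_r,\ \mu_\zeta f(w_\zeta,p_\zeta)\geq1\big)+\E\big[(\zeta-\sigma_0)\mathbf 1_{\Omega_r}\big]\leq r^{1/8}+CMN_0^{1/2}.$$
Fix $N_0$ with $CMN_0^{1/2}\leq\min(1,s_0)/20$. By Markov's inequality and \eqref{eq:stay}, for all small $r$ we have $N_\zeta\geq N_0$ and $\zeta\leq t_1$ with probability at least $1/2$. But $|w|+|p|\leq C\sup_{t\leq t_1}|X_t-X'_t|$ up to time $\zeta$. This contradicts Lemma \ref{lem:stable}.\qed

\subsection{Proof of Corollary \ref{cor:ell}}
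Existence and uniqueness in law are Proposition \ref{prop:weak}.

(a) We use Le Gall's argument \cite{LG}. Let $X$ and $X'$ be solutions with the same $W$ which agree up to a time $t_0$. On $[t_0,t_0+h]$ they solve the same scalar equation, with coefficients $V_k(x,X_{t-\tau(x)})$. By L\'evy's modulus of continuity, the squared modulus of continuity of these coefficients in $x$ is at most $Kr\log(1/r)$ for $r\leq1/2$, where $K$ is finite and $\Fc_{t_0}$-measurable.

Since $\int_{0+}dr/(r\log(1/r))=\infty$, the local time of $X-X'$ at zero vanishes. By Tanaka's formula, $\max(X,X')$ is again a solution up to $t_0+h$. It has the same law as $X$ and $X'$, which forces $X=X'$. Induction gives pathwise uniqueness, and the Yamada--Watanabe theorem gives a strong solution.

(b) and (c). By ellipticity, the $S_{kl}$ span the sum of the ranges of the maps $\pa_1V_k(x,y)$. So membership of $\Oc$ does not depend on $z$. Under (T), if $\pa_1(V_ka)(x,y)\neq0$ then $da(x)\neq0$, and both conditions of Definition \ref{def:O} hold. In either case, we can pick $(x,y,z)\in\Oc$.

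Let $t_0>\bar h$. Choose a continuous path starting at $x_0$, equal to $y$ on $[t_0-\bar h,t_0-h]$ and to $x$ at time $t_0$. An It\^o process with bounded, adapted, uniformly elliptic coefficients stays in any tube around this path with positive probability \cite[Theorem I.8.5]{Bass}. So Theorem \ref{thm:main} applies to every solution and every $t_0>\bar h$.

Pathwise uniqueness then fails, by the Yamada--Watanabe theorem. The set of times at which $X_t$ is $\sigma(W)$-measurable is closed by continuity of paths, and it contains no interval beyond $\bar h$.

It remains to prove genericity. Conditions (i)--(iii) at $x=y=0$ fail only on an algebraic set of values of the $2$-jet of $\tau$ and the $1$-jet of $V$. This set is proper. Indeed, the conditions hold for elliptic data when $d\tau\neq0$, the Hessian of $\tau$ is invertible, all $\pa_0V_k$ vanish and $\pa_1V_1=\mathrm{Id}$ at that point.\qed

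\section{Malliavin's argument on another Wiener space}\label{sec:mal}

We work under (T), with the processes $Y$, $\tb$ and $B$ of \eqref{eq:Y}. All Malliavin derivatives $\mathbf D$ are taken with respect to $B$. The vector $\Xi_s=(Y_s,\tb_s)$ belongs to $\mathbb D^\infty$, with Sobolev norms locally bounded in $s$ \cite{KS}. Let $\mathcal M_s$ be its Malliavin matrix.

The $U_k$ are obtained from the $V_k$ by multiplication with the scalar function $a(y_0)^{-1/2}$. By the Leibniz rule and induction, the families $\Vc_n$ built from the $U_k$ and from the $V_k$ generate the same $C_b^\infty$-module. In this section $D_{k,j}$ and $\Vc_n$ are built from the $U_k$, and the spanning hypothesis still holds.

Fix $n<s_1<s_2$. The symbol $\Rc$ denotes a random variable, at least $1$, which may change from line to line. Each of its moments is bounded uniformly in $s\in[s_1,s_2]$, and it does not depend on the covector $\xi$ below.

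\subsection{The Malliavin matrix}

\begin{lemma}\label{lem:mal}
For every compact $K'\subset U$ and $s\in[s_1,s_2]$, we have $\mathcal M_s\geq\Rc^{-1}\mathrm{Id}$ on $\{Y_s\in K'\}$.
\end{lemma}
\begin{proof}
We argue on a final window by H\"older roughness, as in \cite{HP,CE}, and then treat the clock. Let $\lambda=\frac12\min(1,s_1-n)$. On $[s-\lambda,s]$, let $J$ solve
$$dJ_r=\pa_0U_0(Y_r,Y_{r-1})J_r\,dr+\sum_k\pa_0U_k(Y_r,Y_{r-1})J_r\,dB^k_r,\qquad J_{s-\lambda}=\mathrm{Id}.$$
The matrices $J$ and $J^{-1}$ are bounded by $\Rc$. A perturbation of $B$ inside the window does not reach the delayed argument before time $s$. Hence, for a unit covector $\xi=(\xi',\xi'')\in\R^d\times\R$ and $r$ in the window,
$$\xi\cdot\mathbf D^k_r\Xi_s=\Lambda_rJ_r^{-1}U_k(Y_r,Y_{r-1}),\qquad\Lambda_r=\xi'J_s+\xi''\int_r^s d(1/a)(Y_{r'})J_{r'}\,dr'.$$
Put $\mathfrak m=\langle\xi,\mathcal M_s\xi\rangle$ and $Z_F(r)=\Lambda_rJ_r^{-1}F(Y_r,\dots,Y_{r-n-1})$. Suprema are taken over the window. Each $Z_F$ is bounded by $\Rc$, and is $\frac13$-H\"older with constant $\Rc$. Since $\int Z_{U_k}^2\,dr\leq\mathfrak m$, we get $\sup|Z_{U_k}|\leq\Rc\,\mathfrak m^{1/5}$.

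Subtract from an increment of $Y$ or $J^{-1}$ over $[r,r']\subset(0,\infty)$ its first-order Brownian term. The remainder is $O(|r'-r|)$ in every $L^p$. By the proof of Kolmogorov's criterion for rough paths \cite[Theorem 3.1]{FH}, it is at most $\Rc|r'-r|^{0.9}$, simultaneously for all $r,r'$. The path $\Lambda$ is Lipschitz with constant $\Rc$. For $F\in\Vc_{n-1}$, Taylor's formula therefore gives
$$\Big|Z_F(r')-Z_F(r)-\sum_k\sum_{j=0}^nZ_{D_{k,j}F}(r)\,\big(B^k_{r'-j}-B^k_{r-j}\big)\Big|\leq\Rc|r'-r|^{0.9}.$$

The shifted windows are disjoint and lie in $(0,\infty)$. So $\mathbf B_r=(B_{r-j})_{0\leq j\leq n}$ has the increments of a standard Brownian motion. It is H\"older rough \cite[Proposition 6.11]{FH}: for every $r$ in the window, every $\ve\leq\lambda/2$ and every linear form $\phi$, there is $r'$ in the window with
$$|r'-r|\leq\ve,\qquad|\phi(\mathbf B_{r'}-\mathbf B_r)|\geq\Rc^{-1}\ve^{0.6}|\phi| .$$
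It follows that $\sup|Z_{D_{k,j}F}|\leq\Rc\,(\ve^{-0.6}\sup|Z_F|+\ve^{0.3})$. Optimizing in $\ve$ gives $\sup|Z_{D_{k,j}F}|\leq\Rc\,(\sup|Z_F|)^{1/3}$. By induction, there is $q>0$ such that
$$\sup|Z_F|\leq\Rc\,\mathfrak m^q\qquad\text{for all }F\in\Vc_n .$$

Suppose now that $Y_s\in K'$. Since $da\neq0$ on $U$, the covector $\psi_r=d(1/a)(Y_r)J_r$ satisfies $|\psi_s|\geq\Rc^{-1}$. By H\"older continuity, there is $\lambda'\in[\Rc^{-1},\lambda]$ such that, for $r\in[s-\lambda',s]$, the point $Y_r$ stays in a fixed compact subset of $U$ and $|\psi_r-\psi_s|\leq|\psi_s|/2$. On this interval the spanning hypothesis gives $|\Lambda_r|\leq\Rc\,\mathfrak m^q$. On the other hand,
$$|\xi'|\leq\Rc|\Lambda_s|,\qquad|\xi''|\leq\Rc|\Lambda_{s-\lambda'}-\Lambda_s| .$$
Thus $1\leq\Rc\,\mathfrak m^q$ for every unit $\xi$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hor}}
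Existence and uniqueness in law are Proposition \ref{prop:weak}. Let $K\subset U$ and $I\subset(n\bar h,\infty)$ be compact. Since $\tb_s\leq s\bar h$ and $\tb_s\geq sh$, there are $n<s_1<s_2$ such that $\tb_s\in I$ implies $s\in[s_1,s_2]$.

Choose a smooth function $\chi$ with $0\leq\chi\leq1$, equal to $1$ on $K$ and compactly supported in $U$. The matrix $\mathcal M_s+(1-\chi(Y_s))\mathrm{Id}$ equals $\mathcal M_s$ on $\{Y_s\in K\}$. By Lemma \ref{lem:mal}, its inverse has all moments. Malliavin's integration by parts formula \cite[Section 2.1]{Nu}, applied with this matrix, gives
$$\sup_{s\in[s_1,s_2]}\big|\E[\pa^\alpha\phi(Y_s,\tb_s)]\big|\leq C_\alpha\|\phi\|_\infty$$
for every multi-index $\alpha$ and every smooth $\phi$ supported in $K\times I$.

The change of variables $s=A_T$, $ds=a(X_T)\,dT$, yields
$$\Big|\int\E\big[a(X_T)\,\pa^\alpha\phi(X_T,T)\big]\,dT\Big|=\Big|\int_{s_1}^{s_2}\E[\pa^\alpha\phi(Y_s,\tb_s)]\,ds\Big|\leq(s_2-s_1)\,C_\alpha\|\phi\|_\infty .$$
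So the measure $a(x)\,\P(X_T\in dx)\,dT$ has a smooth density on $U\times(n\bar h,\infty)$. Dividing it by $a$ gives a smooth function which is the density of $X_T$ on $U$ for almost every $T$. The law of $X_T$ is weakly continuous in $T$, so this holds for every $T>n\bar h$.\qed

\begin{thebibliography}{GLMNS}
\bibitem[Ba]{Ba} M.~T. Barlow, One dimensional stochastic differential equations with no strong solution, \emph{J. London Math. Soc.} 26 (1982), 335--347.
\bibitem[Bass]{Bass} R.~F. Bass, \emph{Diffusions and Elliptic Operators}, Springer, 1998.
\bibitem[BM]{BM} D.~R. Bell and S.-E.~A. Mohammed, Smooth densities for degenerate stochastic delay equations with hereditary drift, \emph{Ann. Probab.} 23 (1995), 1875--1894.
\bibitem[CE]{CE} R. Chhaibi and I. Ekren, A H\"ormander condition for delayed stochastic differential equations, \emph{Ann. H. Lebesgue} 3 (2020), 1023--1048; arXiv:1610.05229.
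\bibitem[FH]{FH} P.~K. Friz and M. Hairer, \emph{A Course on Rough Paths}, Springer, 2014.
\bibitem[GLMNS]{GLMNS} A. Gomez, J.~J. Lee, C. Mueller, E. Neuman and M. Salins, On uniqueness and blowup properties for a class of second order SDEs, \emph{Electron. J. Probab.} 22 (2017).
\bibitem[HKWW]{HKWW} F. Hartung, T. Krisztin, H.-O. Walther and J. Wu, Functional differential equations with state-dependent delays: theory and applications, in \emph{Handbook of Differential Equations: Ordinary Differential Equations}, vol.~3, Elsevier, 2006, 435--545.
\bibitem[HP]{HP} M. Hairer and N.~S. Pillai, Regularity of laws and ergodicity of hypoelliptic SDEs driven by rough paths, \emph{Ann. Probab.} 41 (2013), 2544--2598.
\bibitem[IW]{IW} N. Ikeda and S. Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.
\bibitem[KS]{KS} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus I, in \emph{Stochastic Analysis (Katata/Kyoto, 1982)}, North-Holland, 1984, 271--306.
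\bibitem[KuS]{KuS} A. Kulik and M. Scheutzow, Well-posedness, stability and sensitivities for stochastic delay equations: a generalized coupling approach, \emph{Ann. Probab.} 48 (2020), 3041--3076.
\bibitem[KW]{KW} Y. Kazmerchuk and J. Wu, Stochastic state-dependent delay differential equations with applications in finance, \emph{Funct. Differ. Equ.} 11 (2004).
\bibitem[LG]{LG} J.-F. Le Gall, Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles, in \emph{S\'eminaire de Probabilit\'es XVII}, Lecture Notes in Math. 986, Springer, 1983, 15--31.
\bibitem[LR]{LR} Y. Le Jan and O. Raimond, Integration of Brownian vector fields, \emph{Ann. Probab.} 30 (2002), 826--873.
\bibitem[Nu]{Nu} D. Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.
\bibitem[ORS]{ORS} A. Ohashi, F. Russo and E. Shamarova, Smoothness of densities for path-dependent SDEs under H\"ormander's condition, \emph{J. Funct. Anal.} 281 (2021); arXiv:2011.04089.
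\bibitem[Sm]{Sm} H.~L. Smith, Reduction of structured population models to threshold-type delay equations and functional differential equations: a case study, \emph{Math. Biosci.} 113 (1993), 1--23.
\bibitem[SV]{SV} D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.
\bibitem[Ta]{Ta} A. Takeuchi, Malliavin calculus for degenerate stochastic functional differential equations, \emph{Acta Appl. Math.} 97 (2007), 281--295.
\bibitem[Ts1]{Ts1} B. Tsirelson, An example of a stochastic differential equation having no strong solution, \emph{Theory Probab. Appl.} 20 (1975), 416--418.
\bibitem[Ts2]{Ts2} B. Tsirelson, Triple points: from non-Brownian filtrations to harmonic measures, \emph{Geom. Funct. Anal.} 7 (1997), 1096--1142.
\end{thebibliography}

\end{document}
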